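\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\w}{\omega}
\newcommand{\Pow}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\res}{{\upharpoonright}}

\title[Remainders of groups and ultrafilters]{Remainders of topological groups and ultrafilters: a short proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella, Tokg\"oz and Zdomskyy proved that some topological group has a
Scheepers, non-$\sigma$-compact remainder if and only if there is a Scheepers
ultrafilter. We give a short direct proof, based on factorizing one point of
the completion of the group. The same argument proves their theorem that
Hurewicz remainders of groups are $\sigma$-compact. It also shows in ZFC that a
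non-$\sigma$-compact remainder of a group with Menger square yields a Menger
ultrafilter. Thus their consistency result on Menger squares, originally
obtained by a dedicated forcing iteration, holds in every model without
P-points.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff, and $T^*=\beta T\setminus T$. We identify $\Pow(\w)$
with the Cantor space $2^\w$. Ultrafilters are non-principal ultrafilters on a
countably infinite set, with the subspace topology.

Given open covers $\mathcal O_0,\mathcal O_1,\dots$ of a space, one chooses for
each $n$ a finite union $W_n$ of members of $\mathcal O_n$. The space is
\begin{itemize}
\item \emph{Menger} if this can always be done so that each point lies in some $W_n$;
\item \emph{Scheepers} if it can always be done so that each finite set is
contained in $W_n$ for infinitely many $n$;
\item \emph{Hurewicz} if it can always be done so that each point lies in $W_n$
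for all but finitely many $n$.
\end{itemize}
We have $\sigma$-compact $\Rightarrow$ Hurewicz $\Rightarrow$ Scheepers
$\Rightarrow$ Menger $\Rightarrow$ Lindel\"of.

\subsection*{Known results}
Bella, Tokg\"oz and Zdomskyy \cite[Theorems 1.4, 1.3 and 1.6]{BTZ} proved the
following, where $G$ ranges over topological groups.
\begin{itemize}
\item[(A)] There is a Scheepers ultrafilter iff some $G^*$ is Scheepers and not
$\sigma$-compact iff, for some $G$, all finite powers of $G^*$ are Menger and
not $\sigma$-compact.
\item[(B)] If $G^*$ is Hurewicz, then it is $\sigma$-compact.
\item[(C)] It is consistent that, for every $G$ and every compactification $bG$,
if $(bG\setminus G)^2$ is Menger, then $bG\setminus G$ is $\sigma$-compact.
\end{itemize}
Later, Bella and Hern\'andez-Guti\'errez \cite{BH} used a Menger ultrafilter to
construct a group $C_p(T)$ with a Menger, non-$\sigma$-compact remainder. Molica
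Bisci, Repov\v s and Zdomskyy \cite{MRZ} showed that, consistently, a Menger
remainder of a group need not be Scheepers or have Menger square. Both papers
quote (A) from \cite{BTZ}, and I know of no proofs of (A)--(C) other than the
original ones.

\subsection*{What is new}
The main contribution is a short proof of (A). Write $S\preceq T$ if $S$ can be
obtained from $T$ in finitely many steps, each of which multiplies by a compact
space, passes to a closed subspace, or takes a continuous image.

\begin{theorem}\label{local}
Let $G$ be a topological group such that $G^*$ is not $\sigma$-compact. Then
$G^*$ is not Hurewicz. If $G^*$ is Scheepers or has Menger square, then there is
an ultrafilter $\U\preceq G^*$.
\end{theorem}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item There is a Menger ultrafilter.
\item There is a Scheepers ultrafilter.
\item For some topological group $G$, the space $G^*$ is Scheepers and not
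$\sigma$-compact.
\item For some topological group $G$, all finite powers of $G^*$ are Menger and
not $\sigma$-compact.
\item For some topological group $G$, the space $G^*$ has Menger square and is
not $\sigma$-compact.
\end{enumerate}
\end{theorem}

These theorems contain (A) and (B). To my knowledge, the implication
$(5)\Rightarrow(1)$ is new. It reduces (C) to Shelah's theorem that there may be
no P-points; see Corollary~\ref{cons}.

\subsection*{Comparison with the original proof}
The proof of (A) in \cite{BTZ} uses the structure theory of feathered groups to
reduce to a group with a dense $\sigma$-compact subset. It passes to a
\v Cech-complete overgroup, a metrizable coset space and a metrizable
compactification. It then pulls back to the Cantor set along an irreducible map,
applies a back-and-forth homeomorphism, and generates a semifilter. Two further
quoted results on the Scheepers property lead to the ultrafilter. Statement (B)
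uses a separation theorem for Hurewicz spaces, and (C) uses the Menger game and a
countable support iteration of posets built from semifilters.

Our proof of Theorem~\ref{local} consists of two elementary lemmas, and applies
to an arbitrary group with no preliminary reduction. We keep two ideas from
\cite{BTZ}: to use a point $g\notin G$ of the completion, and to collapse
intervals of $\w$ at the end. The construction between them is motivated by the
metrizable abelian case. There $g$ is the sum of a rapidly convergent series
$\sum g_n$ with $g_n\in G$. The family
$\{a\subseteq\w:\sum_{n\in a}g_n\notin G\}$ contains no finite set, but contains
a piece of every finite partition of $\w$. In a general group, factorizations of
$g$ take the place of subseries.

\section{Textbook facts}

Besides elementary topology, the proofs of Theorems~\ref{local} and~\ref{main}
use only the following.

\smallskip\noindent\textbf{(F1)}
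If $S\preceq T$, then $S$ inherits from $T$ each of the five properties above,
from $\sigma$-compact to Lindel\"of. For closed subspaces and continuous images
this is immediate. For a compact factor $C$, replace each open cover of
$T\times C$ by the open sets $W\subseteq T$ such that $W\times C$ is covered by
finitely many of its members. Note also that $S\preceq T$ implies
$S^k\preceq T^k$.

\smallskip\noindent\textbf{(F2)}
If $f\colon C\to D$ is continuous, $C$ is compact and $S\subseteq D$, then
$f^{-1}(S)\preceq S$. Indeed, $f^{-1}(S)$ is a projection of the closed set
$\{(s,c)\in S\times C:f(c)=s\}$. For a compactification $bT$ of $T$, the
canonical map $\beta T\to bT$ sends $T^*$ onto $bT\setminus T$
\cite[Theorem 3.5.7]{Eng}. Hence $T^*\preceq bT\setminus T\preceq T^*$.

\smallskip\noindent\textbf{(F3)}
Every topological group is a dense subgroup of a topological group $H$, its
\emph{Raikov completion}, in which every Cauchy filter converges
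\cite[\S3.6]{AT}. A filter on $H$ is \emph{Cauchy} if, for every neighbourhood
$W$ of the identity $e$, it contains $xW$ and $Wx'$ for some $x,x'\in H$.

\section{From a group to a family of sets}

We allow pieces of partitions to be empty. Call $\X\subseteq\Pow(\w)$
\emph{rich} if all its members are infinite and every partition of $\w$ into six
pieces has a piece in $\X$.

\begin{lemma}\label{group}
If $G$ is a topological group and $G^*$ is Lindel\"of but not $\sigma$-compact,
then there is a rich family $\X\preceq G^*$.
\end{lemma}

\begin{proof}
Let $H$ be the Raikov completion of $G$, and put $Z=\beta H$ and
$R=Z\setminus G$. Since $Z$ is a compactification of $G$, we have
$R\preceq G^*$, so $R$ is Lindel\"of. The left and right translations of $H$
extend to actions of $H$ on $Z$ by homeomorphisms, which we write
multiplicatively. All closures are taken in $Z$.

The sets $Z\setminus\overline V$, where $V$ is an open neighbourhood of $e$ in
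$Z$, cover $R$. A countable subcover gives open neighbourhoods
$V_0\supseteq V_1\supseteq\cdots$ of $e$ in $Z$ such that
\[
K:=\bigcap_n\overline{V_n}\subseteq G .
\]

\smallskip\noindent\emph{Step 1: $H\ne G$.}
Suppose $H=G$. Then $R=G^*$ is not $\sigma$-compact, so $G$ is not a $G_\delta$
subset of $Z$. Hence some $z\in R$ lies in all the open sets
$GV_n\cap V_nG\supseteq G$. Let $W$ be an open neighbourhood of $e$ in $Z$. The
open set $GW$ contains $K$, so by compactness it contains some $V_n$. Thus
$z\in GV_n\subseteq GW$, and symmetrically $z\in WG$. So $z$ has neighbourhoods
$xW$ and $Wx'$ with $x,x'\in G$. The traces on $G$ of the neighbourhoods of $z$
therefore form a Cauchy filter. By (F3) it has a limit in $G$. This limit must be
$z$, a contradiction.

\smallskip\noindent\emph{Step 2: a tree of factorizations.}
Fix $g\in H\setminus G$. A \emph{factorization} is a tuple $y\in H^6$ with
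$y(0)y(1)\cdots y(5)=g$. The factorizations form a closed subset of $H^6$
disjoint from $G^6$. Say that $y$ has \emph{type $j$} if $y(j)$ is its only
coordinate outside $G$.

If $y$ has type $j$ and $i<6$, then every neighbourhood of $y$ contains a
factorization of type $i$ that agrees with $y$ off $\{i,j\}$. For $i=j$, take $y$
itself. For $i\neq j$, replace $y(j)$ by a nearby point of the dense subgroup
$G$, and solve for the $i$th coordinate so that the product remains $g$. The
solution depends continuously on the chosen point.

We use this to choose a factorization $y_s$ for each finite sequence
$s\in6^{<\w}$, starting with $y_\emptyset=(g,e,e,e,e,e)$, so that:
\begin{itemize}
\item[(a)] if $y_s$ has type $j$, then $y_{s^\frown i}$ has type $i$ and agrees
with $y_s$ off $\{i,j\}$;
\item[(b)] $y_s(k)\in y_r(k)V_{|r|}$ for all $k<6$ and all initial segments $r$
of $s$.
\end{itemize}
Indeed, (b) is automatic for $r=s$. The remaining instances of (b) for
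$y_{s^\frown i}$ are finitely many open conditions that $y_s$ already satisfies,
so it suffices to take $y_{s^\frown i}$ close enough to $y_s$.

\smallskip\noindent\emph{Step 3: the family.}
Put
\begin{align*}
F&=\bigl\{(z,t,k)\in R\times6^\w\times6:\
z\in y_{t\res n}(k)\,\overline{V_n}\text{ for all }n\bigr\},\\
\X&=\bigl\{t^{-1}(k):(z,t,k)\in F\bigr\}.
\end{align*}
The $n$th condition defining $F$ is closed, because $(t\res n,k)$ is a locally
constant function of $(t,k)$. So $F$ is closed in $R\times6^\w\times6$. The map
$(z,t,k)\mapsto t^{-1}(k)$ is continuous, and hence $\X\preceq R\preceq G^*$.

Suppose that $(z,t,k)\in F$ and $t^{-1}(k)$ is finite. For all large $n$, the
type of $y_{t\res n}$ is not $k$. By (a), the sequence $y_{t\res n}(k)$ is then
eventually equal to a fixed $x\in G$. Thus
$z\in\bigcap_n x\overline{V_n}=xK\subseteq G$, contrary to $z\in R$. So all
members of $\X$ are infinite.

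Finally, consider a partition of $\w$ into six pieces $t^{-1}(k)$, where
$t\in6^\w$. The sequence $(y_{t\res n})_n$ has a cluster point $(z_0,\dots,z_5)$
in the compact space $Z^6$. This point is not in $G^6$, since the factorizations
form a closed subset of $H^6$ disjoint from $G^6$. So $z_k\in R$ for some $k$.
By (b) we have $(z_k,t,k)\in F$, and therefore $t^{-1}(k)\in\X$.
\end{proof}

Step 1 is a direct proof of what we need from the classical theorem that
Raikov-complete feathered groups are \v Cech-complete
\cite[Theorem 4.3.15]{AT}.

\section{From a family of sets to an ultrafilter}

The next proof explains the number six. A factor of two pays for the usual choice
between even and odd intervals. A factor of three comes from recognizing an
ultrafilter by partitions into three pieces, an idea that goes back to Galvin and
Horn \cite{GH}.

\begin{lemma}\label{sets}
A rich family $\X$ is not Hurewicz. If it is Scheepers or has Menger square, then
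it has a closed subspace homeomorphic to an ultrafilter.
\end{lemma}

\begin{proof}
For each $n$, the sets
\[
O_{n,m}=\{a\in\X:a\cap[n,m)\ne\emptyset\}\qquad(m>n)
\]
form an increasing open cover of $\X$, and their squares form an increasing open
cover of $\X^2$. So if $\X$ is Scheepers or $\X^2$ is Menger, there is
$h\colon\w\to\w$ such that
\begin{equation}\label{pair}
\text{for all }a,b\in\X,\text{ some interval }[n,h(n))
\text{ meets both }a\text{ and }b. \tag{$*$}
\end{equation}
If $\X$ is Hurewicz, we can even arrange that each $a\in\X$ meets $[n,h(n))$ for
all but finitely many $n$. Enlarging $h$, assume that it is increasing and that
$h(n)>n$. Put
\[
n_0=0,\qquad n_{j+1}=h(n_j),\qquad I_j=[n_j,n_{j+1}),\qquad
I(c)=\bigcup_{j\in c}I_j\quad(c\subseteq\w).
\]
If $n\in I_j$, then $[n,h(n))\subseteq I_j\cup I_{j+1}$.

In the Hurewicz case, each member of $\X$ meets all but finitely many $I_j$. This
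is impossible, since richness puts $I(\text{evens})$ or $I(\text{odds})$ in $\X$.

For the second assertion, choose $E$ to be either the set of even numbers or the
set of odd numbers, so that every partition of $E$ into three pieces has a piece
in
\[
\U=\{c\subseteq E:I(c)\in\X\}.
\]
One of the two choices works. Otherwise, applying $I$ to the pieces of the two
counterexamples would partition $\w$ into six sets outside $\X$.

The map $I$ is a continuous injection of the compact space $\Pow(E)$ into
$\Pow(\w)$, so $\U$ is homeomorphic to a closed subspace of $\X$. All members of
$\U$ are infinite. Any two members $c,d$ of $\U$ intersect: by \eqref{pair}, some
$I_j\cup I_{j+1}$ meets both $I(c)$ and $I(d)$, and only one of $j$ and $j+1$
lies in $E$.

Now let $c,d\in\U$ and $c\cap d\subseteq u\subseteq E$. In the partition of $E$
into
\[
u,\qquad c\setminus u,\qquad E\setminus(c\cup u),
\]
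the second piece misses $d$ and the third misses $c$. Hence $u\in\U$. The
partitions $(u,E\setminus u,\emptyset)$ show that $\U$ contains each subset of
$E$ or its complement. So $\U$ is a non-principal ultrafilter on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $G^*$ is Hurewicz, is Scheepers, or has Menger square. Then it is
Lindel\"of, so Lemma~\ref{group} gives a rich $\X\preceq G^*$. By (F1), $\X$ has
the same property. Apply Lemma~\ref{sets}.
\end{proof}

\section{The equivalences}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{local} and (F1) give $(3)\Rightarrow(2)$ and $(5)\Rightarrow(1)$.
The implications $(2)\Rightarrow(1)$ and $(4)\Rightarrow(5)$ are trivial. The two
that remain are known, and we include their proofs for completeness.

$(1)\Rightarrow(4)$ (see \cite{BTZ} and \cite[Claim 5.5]{CRZ}).
Let $\U$ be a Menger ultrafilter on $\w$. Then $G=\Pow(\w)\setminus\U$ is a dense
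subgroup of the compact group $(\Pow(\w),\triangle)$, so
$G^*\preceq\U\preceq G^*$ by (F2). The set $\U^k$ is the preimage of $\U$ under
the continuous map $(a_1,\dots,a_k)\mapsto a_1\cap\dots\cap a_k$ on $\Pow(\w)^k$.
Hence $(G^*)^k\preceq\U^k\preceq\U$, and $(G^*)^k$ is Menger for every $k\geq1$.

If some $(G^*)^k$ were $\sigma$-compact, then so would be $\U$. Having empty
interior, $\U$ would be meagre. So would its image $G$ under the homeomorphism
$a\mapsto\w\setminus a$. This contradicts the Baire category theorem.

$(4)\Rightarrow(3)$ (see \cite[Theorem 3.9]{JMSS}).
Let $\mathcal O_n$, $n\in\w$, be open covers of $G^*$. Split $\w$ into infinite
sets $N_1,N_2,\dots$. For $n\in N_k$, the $k$th powers of the finite unions of
members of $\mathcal O_n$ form an upward directed open cover of $(G^*)^k$. Since
$(G^*)^k$ is Menger, we can choose such finite unions $W_n$ with
$(G^*)^k=\bigcup_{n\in N_k}W_n^k$. A finite subset of $G^*$ is then contained in
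some $W_n$ with $n\in N_k$, for every sufficiently large $k$. So $G^*$ is
Scheepers.
\end{proof}

Recall that an ultrafilter $\U$ is a \emph{P-point} if, for every decreasing
sequence $(a_n)$ in $\U$, there is $a\in\U$ with all $a\setminus a_n$ finite.

\begin{corollary}\label{cons}
If there are no P-points, then every remainder $bG\setminus G$ of a topological
group that is Scheepers or has Menger square is $\sigma$-compact.
\end{corollary}

\begin{proof}
Otherwise (F1), (F2) and Theorem~\ref{main} give a Menger ultrafilter $\U$. It is
well known that $\U$ is then a P-point. Indeed, let $(a_n)$ be a decreasing
sequence in $\U$. For each $n$, the open sets $\{b:m\in b\}$ with $m\in a_n$
cover $\U$. So there are finite sets $s_n\subseteq a_n$ such that
$a=\bigcup_ns_n$ meets every member of $\U$. Then $a\in\U$, and
$a\setminus a_n\subseteq\bigcup_{i<n}s_i$ is finite.
\end{proof}

Shelah proved that the nonexistence of P-points is consistent with ZFC
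\cite[Chapter VI, \S4]{Sh}; Chodounsk\'y, Guzm\'an and Verner \cite{CGV} have
given a short proof. So Corollary~\ref{cons} implies (C). In the other direction,
$\mathfrak d=\mathfrak c$ gives an ultrafilter whose Mathias forcing adds no
dominating real \cite{Can}, and such an ultrafilter is Menger
\cite[Theorem 1.1]{CRZ}. Hence the statements in Theorem~\ref{main} are
independent of ZFC, which recovers \cite[Corollary 1.5]{BTZ}. These three
set-theoretic results are the ones used for that corollary in \cite{BTZ}, and we
use them only in this paragraph.

\end{document}
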